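# Localization of Energy without Symmetry: the Landau–Lifshitz Complex and the Geroch–Hawking Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein, Landau–Lifshitz, Weinberg and Møller energies of non-singular black holes have been calculated in specially chosen spherically symmetric coordinates. We remove the symmetry from both the space-time and the coordinates. Let $S$ be any 2-sphere of area $4\pi r^2$ in any spacelike slice, with non-negative mean curvature and Geroch mass $m_S$. Among all Cartesian coordinates that represent $S$ as a coordinate sphere with the correct area element, the infimum of the Landau–Lifshitz energy is exactly $m_S$. If the neighbouring coordinate spheres also have the correct area element, it is exactly $m_S/(1-2m_S/r)$. Maximizing the first infimum over slices gives the Hawking energy of an untrapped sphere. Positivity results follow. For the asymptotically Reissner–Nordström non-singular black hole we find the complete range of all four energies over time-independent coordinates of the second kind. The known Einstein and Landau–Lifshitz expressions are absolute minima, the Møller energy is constant, and the Weinberg energy takes every real value.

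## 1. Introduction

The localization of gravitational energy remains without a generally accepted solution. Two kinds of tools are in common use [1]. One consists of quasi-local masses, such as those of Hawking [2] and Geroch [3], which depend on the geometry of a closed 2-surface. The other consists of energy-momentum complexes, such as those of Einstein [4], Landau–Lifshitz [5], Weinberg [6] and Møller [7], which also depend on the coordinates.

Radinschi, Sahoo, Grammenos, Chattopadhyay and Cazacu [8] applied these four complexes to a non-singular black hole of Balart and Vagenas [9]. Writing the metric function as $f=1-2m(r)/r$, their results are

$$E_E=m,\qquad E_{LL}=E_W=\frac{m}{1-2m/r},\qquad E_M=m-rm', \tag{1}$$

with vanishing momenta. The first three values refer to Schwarzschild Cartesian coordinates, and $E_{LL}$ and $E_W$ diverge at the horizons. A calculation in one coordinate system cannot decide which of these features are geometric.

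Several more general results are known. The Einstein, Landau–Lifshitz and Weinberg complexes agree for Kerr–Schild metrics [10], and Virbhadra [11] evaluated them for all spherically symmetric metrics in spherically symmetric coordinates. Liu, Chen and Nester [12] extremized a Hamiltonian boundary term over spherically symmetric references. The closest result without symmetry is that of Chen, Liu and Nester [13]. They showed that a large class of complexes agree when all ten metric components take their Minkowski values on the surface, and that a best-matched choice gives the Wang–Yau mass. This requires an isometric embedding of the surface into Minkowski space. It is also known that the Hawking mass of large, nearly round surfaces tends to the ADM mass [14].

In the present work we impose one scalar condition, on the area element, which can be met on every 2-sphere. We then determine the exact range of $E_{LL}$ under the remaining infinite-dimensional coordinate freedom. The infimum turns out to be the Geroch mass. Under the stronger condition satisfied by Schwarzschild Cartesian coordinates, the infimum is the expression for $E_{LL}$ in (1), with $m$ replaced by the Geroch mass. These statements hold for surfaces of any size and shape, and use no field equation or energy condition. To our knowledge they are new.

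The paper is organized as follows. Section 2 describes the geometry and the coordinates. Sections 3 to 6 treat the Einstein, Landau–Lifshitz, Weinberg and Møller prescriptions, with the main theorems in Section 4. Section 7 contains the applications and Section 8 the conclusions. We use $c=G=1$ and the signature $(+,-,-,-)$. Greek indices run from 0 to 3, lower-case Latin indices from 1 to 3, and capital indices label the two angles. Metrics, surfaces and coordinates are smooth.

## 2. The Space-time Geometry and the Cartesian Coordinates

The black hole studied in [8] has the metric $f\,dt^2-f^{-1}dr^2-r^2d\Omega^2$, where

$$f=1-\frac{2m(r)}{r},\qquad m(r)=Mu^3-\frac{q^2u^4}{2r},\qquad u=\Big[1+\gamma\Big(\frac{q^2}{Mr}\Big)^a\Big]^{-1/a}. \tag{2}$$

Here $M>0$, $q\ne0$, $\gamma>0$, and $a\ge2$ is an integer. We return to it in Section 7. Until then the space-time is arbitrary.

Let $\Sigma$ be a spacelike slice $t=\text{const}$, with positive definite metric $h_{ij}=-g_{ij}$. Let $S\subset\Sigma$ be an embedded 2-sphere with area $4\pi r^2$, outward unit normal $\mathbf e$ and mean curvature $H$. Our convention gives $H=2/r$ for a Euclidean sphere. Put

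$$\kappa=\frac{rH}{2},\qquad F=\frac1{16\pi}\oint_S H_+^2\,dA,\qquad m_S=\frac r2\,(1-F), \tag{3}$$

where $H_+=\max(H,0)$, and similarly for $\kappa_+$. For $H\ge0$, $m_S$ is the Geroch mass, also called the Riemannian Hawking mass.

Consider Cartesian coordinates $x^i$ near $S$ such that $s=|x|$ increases outward and $S=\{s=r\}$. Let $n_i=x^i/s$, and let $\omega=s^2d\Omega^2$ be the Euclidean metric of the coordinate spheres. In the associated polar coordinates,

$$h=\nu^2ds^2+\sigma_{AB}(d\vartheta^A+\beta^Ads)(d\vartheta^B+\beta^Bds),\qquad \nu>0, \tag{4}$$

so that $\partial_s=\nu\mathbf e+\beta$ on $S$. Define

$$J=\sqrt{\det\sigma/\det\omega},\qquad K=\tfrac12J\,\omega_{AB}\sigma^{AB}.$$

If $\lambda_1,\lambda_2$ are the eigenvalues of $\sigma$ relative to $\omega$, then $2K=\sqrt{\lambda_1/\lambda_2}+\sqrt{\lambda_2/\lambda_1}$. Hence $K\ge1$, and $J=K=1$ exactly when $\sigma=\omega$.

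**Definition.** The coordinates are *normalized* if $J=1$ on $S$. They are *areal* if $J=1$ in a neighbourhood of $S$.

Schwarzschild Cartesian coordinates are areal, as are spherical Kerr–Schild Cartesian coordinates and Bartnik's quasi-spherical coordinates [15]. All the energies below are surface integrals, so coordinates near $S$ suffice.

Angle brackets denote the average over the solid angle. In normalized coordinates this is the area average over $S$, and $F=\langle\kappa_+^2\rangle$. The symbols $|\beta|$, $\operatorname{div}$ and $\nabla$ refer to $\omega$.

The first variation of the area element gives, on $S$,

$$\partial_s\ln(s^2J)=H\nu+\operatorname{div}\beta+\beta^A\partial_A\ln J. \tag{5}$$

In areal coordinates it follows that

$$\operatorname{div}\beta=\frac2r(1-\kappa\nu),\qquad\text{and hence}\qquad\langle\kappa\nu\rangle=1. \tag{6}$$

There are no other restrictions, as the next lemma shows. Let $S_r^2$ denote the Euclidean sphere of radius $r$. Area-preserving diffeomorphisms $S\to S_r^2$ exist by Moser's theorem [16].

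**Lemma 1.** *Let $X:S\to S_r^2$ be an area-preserving diffeomorphism, $\nu$ a positive function on $S$, and $\beta$ a tangent vector field. There are normalized coordinates that restrict to $X$ and have these values of $\nu$ and $\beta$ on $S$. If (6) holds, they can be chosen areal.*

*Proof.* For a unit vector $\vartheta$ put $p=X^{-1}(r\vartheta)$, and assign the coordinates $x=s\vartheta$ to the point $\exp_p[(s-r)(\nu\mathbf e+\beta)]$ of $\Sigma$. This proves the first statement.

If (6) holds, then $\partial_sJ=0$ on $S$ by (5). The area radius of the coordinate spheres is therefore $s+O((s-r)^2)$, and we take it as the new $s$. This changes neither $\nu$, $\beta$ nor $\partial_sJ$ on $S$, and now $\langle J\rangle=1$ for every $s$.

On the unit sphere solve $\Delta\varphi_s=-\partial_sJ$ with $\langle\varphi_s\rangle=0$. Let $\chi_s$ be the flow of $V_s=\nabla\varphi_s/J$, with $\chi_r=\mathrm{id}$. Then $\partial_s\chi_s^*(J\,d\Omega)=0$, so relabelling the angles by $\chi_s$ gives areal coordinates. Since $V_r=0$, the data on $S$ are unchanged. ∎

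The first two prescriptions rest on one quantity. For any lapse and shift,

$$-g\,(g^{00}g^{ij}-g^{0i}g^{0j})=-C^{ij},\qquad C^{ij}=(\det h)\,h^{ij}. \tag{7}$$

Put $\mathcal U=-n_i\partial_jC^{ij}$. By (4), the Cartesian determinant is $\det h=\nu^2J^2$, and the polar components of $C$ are

$$C^{ss}=J^2,\qquad C^{sA}=-J^2\beta^A,\qquad C^{AB}=J^2(\nu^2\sigma^{AB}+\beta^A\beta^B).$$

Using $\partial_jn_i=(\delta_{ij}-n_in_j)/s$, we obtain

$$\mathcal U=\frac{2JK\nu^2+J^2|\beta|^2}{s}-\frac{\partial_s(s^2J^2)}{s^2}+\operatorname{div}(J^2\beta).$$

Eliminating $\partial_sJ$ by (5) gives, on $S$,

$$\mathcal U=\frac2r\Big[JK\nu^2+J^2\big(1-2\kappa\nu+\tfrac12|\beta|^2\big)\Big]-J^2\operatorname{div}\beta. \tag{8}$$

## 3. Einstein Prescription and the Energy Distribution in Areal Coordinates

The Einstein complex [4] is $\frac1{16\pi}\partial_\lambda\mathcal H_\alpha^{\mu\lambda}$, with the superpotential

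$$\mathcal H_\alpha^{\mu\lambda}=\frac{g_{\alpha\rho}}{\sqrt{-g}}\,\partial_\tau\big[-g(g^{\mu\rho}g^{\lambda\tau}-g^{\lambda\rho}g^{\mu\tau})\big].$$

The energy is $E_E=\frac1{16\pi}\oint\mathcal H_0^{0i}n_i\,dS$, where $dS$ is the Euclidean area element.

Suppose that $g_{0i}=0$ on $\Sigma$, and write $g_{00}=N^2$. Then (7) gives $\mathcal H_0^{0i}n_i=N\mathcal U/(\nu J)$. In areal coordinates, (6) and (8) yield

$$E_E=\frac r2\Big\langle N\Big(K\nu+\frac{|\beta|^2}{2\nu}-\kappa\Big)\Big\rangle. \tag{9}$$

**Proposition 1.** *In all areal coordinates with $g_{0i}=0$,*

$$E_E\ge\frac r2\Big(\frac1{\max_S(\kappa/N)}-\langle N\kappa\rangle\Big). \tag{10}$$

*If $N$ and $H$ are constant on $S$, the right-hand side equals $Nm_S/\sqrt{1-2m_S/r}$. In that case equality holds exactly when $K=1$ and $\beta=0$ on $S$.*

*Proof.* By (6), $1=\langle\kappa\nu\rangle\le\max_S(\kappa/N)\,\langle N\nu\rangle$. Together with (9) and $K\ge1$, this gives (10). If $N$ and $\kappa$ are constant, then $\langle\nu\rangle=1/\kappa$ and $\kappa^2=1-2m_S/r$. The only terms discarded from (9) are then those containing $K-1$ and $|\beta|^2$. ∎

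## 4. Landau–Lifshitz Energy-Momentum Complex and the Geroch–Hawking Mass

The Landau–Lifshitz complex [5] is

$$L^{\mu\alpha}=\frac1{16\pi}\,\partial_\rho\partial_\tau\big[-g(g^{\mu\alpha}g^{\rho\tau}-g^{\mu\rho}g^{\alpha\tau})\big].$$

The time derivatives cancel in $L^{00}$. By (7) and Gauss' theorem, $E_{LL}=\frac1{16\pi}\oint\mathcal U\,dS$, whatever the lapse and shift. In normalized coordinates, (8) gives

$$E_{LL}=\frac r2\Big\langle1-2\kappa\nu+K\nu^2+\tfrac12|\beta|^2\Big\rangle. \tag{11}$$

Completing the square, we find

$$E_{LL}=m_S+\frac r2\Big\langle(\nu-\kappa_+)^2+2\nu(\kappa_+-\kappa)+(K-1)\nu^2+\tfrac12|\beta|^2\Big\rangle. \tag{12}$$

Every term inside the average is non-negative.

Two obstacles stand in the way of equality. If $S$ is not round, $K$ cannot be identically 1. In areal coordinates, (6) also forces $\beta\ne0$ unless $\kappa\nu=1$. The next lemma overcomes both. Its idea of permuting small cells by area-preserving diffeomorphisms comes from the Anosov–Katok method [17], and a similar extension of translations of discs is used in [18].

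**Lemma 2.** *There are area-preserving diffeomorphisms $X_n:S\to S_r^2$, with distortion functions $K_n$, such that:*

*(i) $K_n\to1$ in measure;*

*(ii) $\langle v\,(v'\circ X_n)\rangle\to\langle v\rangle\langle v'\rangle$ for all continuous functions $v$ on $S$ and $v'$ on $S_r^2$.*

*Proof.* Fix $0<\epsilon<1$.

*Charts.* Each point of either surface has an oriented chart in which the area form is $dy^1\wedge dy^2$ and the metric is Euclidean at that point. To obtain one, start from coordinates orthonormal at the point, and replace the first coordinate by the integral of the area density along it. Shrink the chart until its diameter is below $\epsilon$ and the eigenvalues of the metric lie between $(1+\epsilon)^{-1}$ and $1+\epsilon$.

Cover each surface by finitely many small geodesic discs, each lying in such a chart. Remove from each disc the closures of the preceding ones, and discard empty sets. This gives disjoint open sets $P_j\subset S$ and $P'_k\subset S_r^2$, which exhaust the two areas.

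*Matching.* Draw a square grid of mesh $\delta$ in each chart. As $\delta\to0$, the number of squares contained in $P_j$ is $(|P_j|+o(1))/\delta^2$, and likewise for $P'_k$. Put

$$A_{jk}=\frac{|P_j||P'_k|}{4\pi r^2},\qquad n_{jk}=\big\lfloor(1-\epsilon)A_{jk}/\delta^2\big\rfloor.$$

Since $\sum_kA_{jk}=|P_j|$ and $\sum_jA_{jk}=|P'_k|$, for small $\delta$ we can match $n_{jk}$ squares of $P_j$ with $n_{jk}$ squares of $P'_k$, using no square twice.

In the interior of each matched square of $S$, choose a smooth closed disc of area $(1-\epsilon)\delta^2$. Map it into the partner square by the coordinate translation. Let $G$ be the union of these discs. On $G$ the map preserves area and orientation, and $K\le(1+\epsilon)^2$. For small $\delta$, the part of $G$ sent from $P_j$ to $P'_k$ has area between $(1-\epsilon)^3A_{jk}$ and $A_{jk}$.

*Extension.* Any two orientation-preserving embeddings of a finite disjoint union of closed discs into a connected oriented surface differ by an orientation-preserving diffeomorphism of that surface (the disc theorem [19]). Hence some orientation-preserving diffeomorphism $Y:S\to S_r^2$ agrees with our translations near $G$.

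The form $Y^*dS-dA$ has zero integral and compact support in the connected open set $S\setminus G$. It therefore has a primitive with compact support there. Moser's deformation [16], applied with this primitive, makes $Y$ area-preserving without changing it near $G$. Call the result $X$.

*Limit.* The complement of $G$ occupies a fraction at most $3\epsilon$ of the area, which gives (i) as $\epsilon\to0$. For (ii), replace $v$ and $v'$ by one of their values on each $P_j$ and each $P'_k$. The resulting error tends to zero with $\epsilon$, by uniform continuity. For these step functions, the area estimates above show that the two sides of (ii) differ by $O(\epsilon)\sup|v|\sup|v'|$. ∎

**Theorem 1.** *Let $S$ be any 2-sphere in any spacelike slice.*

*(a) Over all normalized coordinates,*

$$\inf E_{LL}=m_S. \tag{13}$$

*The infimum is attained exactly when $S$ is intrinsically round and $H>0$.*

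*(b) Areal coordinates exist exactly when $H>0$ somewhere on $S$. In that case, over all areal coordinates,*

$$\inf E_{LL}=\frac{m_S}{1-2m_S/r}. \tag{14}$$

*The infimum is attained exactly when $S$ is intrinsically round and $H$ is constant.*

*In both cases $E_{LL}$ takes every value above the infimum.*

*Proof.* Let $X_n$ be as in Lemma 2. Since $0<1/K_n\le1$, property (i) gives $1/K_n\to1$ in $L^1(S)$.

(a) Equation (12) gives $E_{LL}\ge m_S$. Equality means $K=1$, $\beta=0$ and $\nu=\kappa>0$. By Lemma 1 this can be arranged exactly when $S$ is round and $H>0$.

For general $S$, take a smooth function $w>0$ and apply Lemma 1 to $X_n$, $\nu=w/K_n$ and $\beta=0$. By (11),

$$E_{LL}=\frac r2\Big\langle1+\frac{w^2-2\kappa w}{K_n}\Big\rangle\longrightarrow\frac r2\langle1+w^2-2\kappa w\rangle.$$

Letting $w\to\kappa_+$ uniformly makes the last expression tend to $m_S$.

(b) In areal coordinates, (6) and the Cauchy–Schwarz inequality give

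$$1\le\langle\kappa_+\nu\rangle^2\le F\,\langle\nu^2\rangle.$$

In particular $F>0$. Equations (6) and (11) then give

$$E_{LL}=\frac r2\Big(\big\langle K\nu^2+\tfrac12|\beta|^2\big\rangle-1\Big)\ge\frac r2\Big(\frac1F-1\Big)=\frac{m_S}{1-2m_S/r}. \tag{15}$$

Equality requires $K=1$, $\beta=0$ and $\nu$ proportional to $\kappa_+$. Then (6) gives $\kappa\nu=1$, so $\kappa$ is constant. Conversely, on a round sphere with constant $\kappa>0$, an isometry together with $\nu=1/\kappa$ and $\beta=0$ gives equality.

Now let $S$ be any sphere with $F>0$. Take a smooth $w>0$ with $\langle\kappa w\rangle>0$. For large $n$, set

$$c_n=\langle\kappa w/K_n\rangle^{-1},\qquad\nu_n=\frac{c_nw}{K_n},\qquad\rho_n=(1-\kappa\nu_n)\circ X_n^{-1}.$$

Then $c_n\to c=\langle\kappa w\rangle^{-1}$. The functions $\rho_n$ on $S_r^2$ are smooth, uniformly bounded and of mean zero. For continuous $v'$, the $L^1$ convergence of $1/K_n$ and property (ii) give

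$$\langle\rho_nv'\rangle\to(1-c\langle\kappa w\rangle)\langle v'\rangle=0. \tag{16}$$

Solve $\Delta\varphi_n=2\rho_n/r$ on $S_r^2$, and put $\beta_n=\nabla\varphi_n$. The data $(X_n,\nu_n,\beta_n)$ satisfy (6), so Lemma 1 provides areal coordinates realizing them.

Let $\rho_{n,l}$ be the part of $\rho_n$ of spherical-harmonic degree $l$. Then

$$\langle|\beta_n|^2\rangle=4\sum_{l\ge1}\frac{\langle\rho_{n,l}^2\rangle}{l(l+1)}.$$

Each term tends to zero by (16). The terms with $l>L$ sum to at most $4\langle\rho_n^2\rangle/L^2$, which is small uniformly in $n$. Thus $\langle|\beta_n|^2\rangle\to0$.

Also $\langle K_n\nu_n^2\rangle=c_n^2\langle w^2/K_n\rangle\to c^2\langle w^2\rangle$. By the first equality in (15),

$$E_{LL}\longrightarrow\frac r2\Big(\frac{\langle w^2\rangle}{\langle\kappa w\rangle^2}-1\Big).$$

Letting $w\to\kappa_+$ uniformly proves (14).

Finally, add to $\beta$ a multiple of a rotation field of $S_r^2$. This preserves (6). By (11), $E_{LL}$ depends continuously on the multiple and tends to $+\infty$ with it. Hence every value above the infimum occurs. ∎

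**Remark.** Matching only the total area of $S$ would give no lower bound. By Moser's theorem we may choose $X$ with $J=1+\frac12P_l(\cos\theta)$, where $P_l$ is a Legendre polynomial and $l\ge1$. Take $\nu=1/K$ and $\beta=-r\nabla J/J$, and construct coordinates as in the first step of Lemma 1. After an integration by parts, the terms of (8) containing $\beta$ contribute

$$-\frac{r^3}{4}\langle|\nabla J|^2\rangle=-\frac{r\,l(l+1)}{16(2l+1)}$$

to $E_{LL}$. The other terms stay bounded, so $E_{LL}\to-\infty$ as $l\to\infty$.

We now remove the dependence on the slice. Let $\ell_\pm$ be the outgoing and ingoing future null normals of a spacelike 2-sphere $S$, with $g(\ell_+,\ell_-)=2$ and expansions $\theta_\pm$. Define

$$E_*(S)=\sup_{\text{slices through }S}\ \ \inf_{\text{normalized coordinates}}E_{LL}.$$

**Theorem 2.** *For every spacelike 2-sphere,*

$$E_*(S)=\frac r2\Big(1-\frac1{16\pi}\oint_S\max(\theta_+,0)\max(-\theta_-,0)\,dA\Big). \tag{17}$$

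*If $\theta_+>0>\theta_-$, the supremum is attained and equals the Hawking energy $\frac r2\big(1+\frac1{16\pi}\oint\theta_+\theta_-\,dA\big)$. If $S$ is trapped or marginally trapped, it equals $r/2$.*

*Proof.* The outward unit spacelike normals of $S$ are $\frac12(\Lambda\ell_+-\Lambda^{-1}\ell_-)$, where $\Lambda$ is a positive function. Each is tangent to a slice through $S$, for instance the one swept out by the geodesics it generates. In that slice,

$$H=\tfrac12(\Lambda\theta_+-\Lambda^{-1}\theta_-).$$

By the arithmetic-geometric mean inequality, $H_+^2\ge\max(\theta_+,0)\max(-\theta_-,0)$.

Conversely, choose smooth positive functions $A_n\ge\theta_+$ and $B_n\ge-\theta_-$ converging uniformly to these two maxima. Taking $\Lambda^2=B_n/A_n$ gives $H_+^2\le A_nB_n$. Now (17) follows from (13). If $\theta_+>0>\theta_-$, the choice $\Lambda^2=-\theta_-/\theta_+$ attains the supremum. ∎

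The optimization over $\Lambda$ is the familiar one relating the Geroch and Hawking masses [1]. The new ingredient is (13).

## 5. Weinberg Prescription and the Energy Distribution in Areal Coordinates

The Weinberg complex [6] is the linearized Einstein tensor of $g_{\mu\alpha}-\eta_{\mu\alpha}$, divided by $8\pi$. Its energy is

$$E_W=\frac1{16\pi}\oint n_i(\partial_jh_{ij}-\partial_ih_{jj})\,dS.$$

In areal coordinates the Euclidean trace is $h_{jj}=h_{ss}+2K$. Up to a tangential divergence,

$$n_i\partial_jh_{ij}=s^{-2}\partial_s(s^2h_{ss})-2K/s.$$

Therefore

$$E_W=\frac r2\big\langle h_{ss}-\partial_s(sK)\big\rangle. \tag{18}$$

The radial derivative of $K$ has no counterpart in (11), and it destroys any lower bound.

**Proposition 2.** *If $S$ admits areal coordinates, then $E_W$ takes every real value in such coordinates.*

*Proof.* Start from any areal coordinates, and put $\phi=\phi'+\psi$, where $\psi$ is a smooth function of $s$ and $\cos\theta$. The new coordinates are again areal, and angular averages are unaffected by the shift in $\phi$.

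The coordinate vectors $\partial_s$ and $\partial_\theta$ acquire the additional terms $\psi_s\partial_\phi$ and $\psi_\theta\partial_\phi$. Since $2s^2K=h_{\theta\theta}+h_{\phi\phi}/\sin^2\theta$, equation (18) shows that $E_W$ changes by

$$\frac r2\big\langle2\psi_sh_{s\phi}+\psi_s^2h_{\phi\phi}\big\rangle-\frac r4\,\partial_s\Big[\frac1s\big\langle2\psi_\theta h_{\theta\phi}+\psi_\theta^2h_{\phi\phi}\big\rangle\Big]_{s=r}.$$

Choose $\psi=k^{-1}[1+b(s-r)]\sin(k\cos\theta)$, and let $k\to\infty$ at fixed $b$. The first average tends to zero. In the second, the Riemann–Lebesgue lemma removes the terms linear in $\psi_\theta$ and replaces $\cos^2(k\cos\theta)$ by $\frac12$. Thus

$$E_W\longrightarrow c_0-\frac b4\langle h_{\phi\phi}\sin^2\theta\rangle,$$

where $c_0$ does not depend on $b$ and the average is positive. So $E_W$ is a continuous function on the connected set $\{k>0,\ b\in\mathbb R\}$, unbounded above and below. ∎

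## 6. Møller Prescription and the Energy Distribution

The Møller complex [7] is $\frac1{8\pi}\partial_\lambda\mathcal M_\alpha^{\mu\lambda}$, with

$$\mathcal M_\alpha^{\mu\lambda}=\sqrt{-g}\,(\partial_\tau g_{\alpha\rho}-\partial_\rho g_{\alpha\tau})\,g^{\mu\tau}g^{\lambda\rho}.$$

The energy is $E_M=\frac1{8\pi}\oint\mathcal M_0^{0i}n_i\,dS$.

Under time-independent changes of the spatial coordinates, the $g_{0\rho}$ transform as a covector, so $\mathcal M_0^{0i}$ is a spatial vector density. Hence $E_M$ is unchanged, as Møller showed. For the metric (2), $\mathcal M_0^{01}=r^2f'\sin\theta$ in polar coordinates, and therefore

$$E_M=\tfrac12r^2f'=m-rm'. \tag{19}$$

## 7. Results and Discussion

**The non-singular black hole.** Take a symmetry sphere of (2) with $f(r)>0$, in the static slice. It is round, with $N=\kappa=\sqrt f$ and $m_S=m(r)$. Table 1 gives the range of each energy over all time-independent areal spatial coordinates, symmetric or not. The same table holds for any other mass function $m(r)$.

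| Prescription | Value in [8] | Range over areal coordinates |
|---|---|---|
| Einstein | $m$ | $[m,\infty)$ |
| Landau–Lifshitz | $m/f$ | $[m/f,\infty)$ |
| Weinberg | $m/f$ | $(-\infty,\infty)$ |
| Møller | $m-rm'$ | $\{m-rm'\}$ |

**Table 1:** Complete range of the four energies.

The last three rows follow from Theorem 1, Proposition 2 and (19). Proposition 1 gives the lower end of the first row.

To fill out that row, apply the twist $\phi=\phi'+c\cos\theta$, with $c$ constant, to Schwarzschild Cartesian coordinates. Then $\nu=f^{-1/2}$, $\beta=0$ and $K=1+\frac12c^2\sin^4\theta$, so that $\langle K\rangle=1+4c^2/15$. Equations (9), (11) and (18) give

$$E_E=m+\frac{2rc^2}{15},\qquad E_{LL}=\frac mf+\frac{2rc^2}{15f},\qquad E_W=\frac mf-\frac{2rc^2}{15}. \tag{20}$$

This also shows that the equality $E_{LL}=E_W$ found in [8] fails under a simple area-preserving change of the angles. The momenta vanish in all the coordinates of Table 1, because they are odd under $t\to-t$, which leaves the metric components unchanged.

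**Behaviour at the horizons.** By (14), no choice of areal coordinates on the static slice can remove the divergence of $E_{LL}$ as $f\to0^+$. Normalized coordinates do remove it, one sphere at a time. If $R$ is the Schwarzschild radial coordinate, the choice $s=r+(R-r)/f(r)$ gives $\nu=\kappa$ on $S$, and so $E_{LL}=m(r)$.

The negative values of $E_{LL}$ reported in [8] between the horizons occur where $t=\text{const}$ is not spacelike. Theorem 2 covers this region too. On the symmetry spheres $\theta_+\theta_-=-4f/r^2$. Taking the outward side to be that of increasing $r$ where $f>0$, we obtain

$$E_*(r)=\min\{m(r),\,r/2\}\qquad\text{for all }r>0. \tag{21}$$

This function is finite and continuous. It tends to $0$ at the centre and to $M$ at infinity. Since

$$m=Mu^3\Big[1-\tfrac12\big(\gamma+(Mr/q^2)^a\big)^{-1/a}\Big],$$

it is positive for all $r>0$ exactly when $\gamma\ge2^{-a}$.

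**Positivity without symmetry.** Theorem 1 transfers every lower bound for the Geroch mass to $E_{LL}$, in all normalized coordinates at once. Let $\mathcal R$ denote the scalar curvature of $\Sigma$. It is non-negative on a maximal slice if the Einstein equations and the weak energy condition hold.

1. If $S$ is minimal, then $F=0$. Hence $E_{LL}>r/2$, the irreducible mass of $S$.

2. If $\mathcal R\ge0$ and $S$ is a stable sphere of constant mean curvature, Christodoulou and Yau [20] proved that $\oint H^2dA\le16\pi$. Hence $E_{LL}\ge0$.

3. Suppose that $\mathcal R\ge2|\mathbf E|^2$, where $\mathbf E$ is a divergence-free electric field with flux $4\pi Q$ through $S$. Geroch [3] and Jang [21] showed that $m_S+Q^2/2r$ is non-decreasing along a smooth inverse mean curvature flow of spheres. Let $S$ be a leaf of such a flow, and let $M_0$ be the initial value of this quantity. In normalized and areal coordinates, respectively,

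$$E_{LL}\ge M_0-\frac{Q^2}{2r},\qquad E_{LL}\ge\frac{M_0-Q^2/2r}{1-2M_0/r+Q^2/r^2}. \tag{22}$$

The denominator in (22) is positive because it is at least $F>0$. The two bounds are the Landau–Lifshitz energies of the Reissner–Nordström solution in Kerr–Schild Cartesian and in Schwarzschild Cartesian coordinates, respectively. Both are optimal, since Theorem 1 shows that they are attained on the exterior symmetry spheres of its static slice.

**Relation to isometric matching.** For a round $S$, the condition $h_{ij}=\delta_{ij}$ on $S$ means $K=\nu=1$ and $\beta=0$. Then (11) gives the Brown–York energy $r(1-\langle\kappa\rangle)$, in accordance with [13]. For a non-round $S$ the two approaches differ. Isometric matching changes the shape of the coordinate surface, whereas here it remains a sphere and $K$ is allowed to vary.

## 8. Conclusions

Once the area element of the bounding sphere is fixed, the Landau–Lifshitz energy of an arbitrary space-time has a geometric infimum. This infimum is the Geroch mass for a mean-convex sphere, and its maximum over slices is the Hawking energy for an untrapped one. The formula $E_{LL}=m/(1-2m/r)$, obtained in [8] for one metric in one coordinate system, extends to every sphere admitting areal coordinates as the exact infimum over those coordinates. The Weinberg energy has no such property.

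The results have three limitations. The optimizing coordinates depend on the chosen sphere. Positivity needs a hypothesis on $S$, because the Geroch mass can be negative even in flat space, and Theorem 1 then shows that negative values of $E_{LL}$ do occur. Finally, we have proved the Einstein bound (10) to be sharp only for round spheres with constant $H$ and $N$. Its exact infimum on a general surface remains to be found.
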